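\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title[The total $Q$-prime curvature as a flux]{A short proof of the
Case--Cheng--Yang formula for the total $Q$-prime curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05; Secondary 32V20}
\keywords{$Q$-prime curvature; Green's function; CR Paneitz operator}

\begin{abstract}
We give a short proof of the formula of Case, Cheng and Yang for the total
$Q'$-curvature of a pseudo-Einstein three-manifold, together with the sharp
upper bound and its equality case.  The formula comes from one divergence
identity and the leading term of the Green's function of the CR Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

The total $Q'$-curvature of Case--Yang~\cite{CY} and Hirachi~\cite{H2} plays
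the same role for CR three-manifolds as the total $Q$-curvature plays for
conformal four-manifolds.  Under two positivity assumptions it is largest on
the sphere~\cite{CY}, and Case, Cheng and Yang~\cite{CCY} found an exact
expression for the deficit.  The purpose of this note is to give a simpler
proof of their theorem.

Let $(M^3,J,\theta)$ be a closed, connected, strictly pseudoconvex
pseudohermitian manifold with Reeb field $T$, Tanaka--Webster curvature $R$
and torsion $A_{11}$.  Subscripts denote covariant derivatives in a local unit
frame $Z_1$ of $T^{1,0}M$, and integrals are taken against
$\theta\wedge d\theta$.  One calls $\theta$ \emph{pseudo-Einstein} when
$R_1=iA_{11,\bar1}$.  With $\Delta_bu=u_{1\bar1}+u_{\bar11}$, the
$Q'$-curvature and the CR Laplacian are
\[ Q'=-2\Delta_bR+R^2-4|A_{11}|^2, \qquad L=-4\Delta_b+R . \]
Put $P_1u:=u_{\bar111}+iA_{11}u_{\bar1}$.  The Paneitz operator is the real
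operator~\cite{GL}
\[ Pu=4(P_1u)_{\bar1}
     =\Delta_b^2u+T^2u-4\Imaginary(A_{11}u_{\bar1})_{\bar1}, \]
and it is \emph{nonnegative} if $\int_M uPu\geq0$ for all real
$u\in C^\infty(M)$.  When the CR Yamabe constant is positive, $L$ is positive
definite, and for each $p\in M$ the solution of $LG_L=16\delta_p$ is smooth
and positive on $M\setminus\{p\}$.

\begin{theorem}[Case--Cheng--Yang]\label{thm:main}
Suppose that $\theta$ is pseudo-Einstein and that the CR Yamabe constant of
$(M^3,J)$ is positive.  Fix $p\in M$, let $G_L$ be the Green's function with
pole $p$, and let $\hat A_{11}$ be the torsion of $\hat\theta=G_L^2\theta$.
Then
\begin{equation}\label{eq:main}
 \int_M Q'=16\pi^2-4\int_M G_L^4|\hat A_{11}|_{\hat\theta}^2
           -12\int_M(\log G_L)P(\log G_L),
\end{equation}
and the integrals converge absolutely.  If $P$ is nonnegative, then
$\int_M Q'\leq16\pi^2$, and equality holds exactly when $(M^3,J)$ is CR
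equivalent to the standard sphere $S^3$.
\end{theorem}

We refer throughout to the first arXiv version of~\cite{CCY}.  The statement
there has a misprinted extra factor $3$ in the last integrand;
\eqref{eq:main} is the formula reached at the end of its proof.

The conformal counterparts of the inequality and of~\eqref{eq:main} are due to
Gursky~\cite{Gu} and Hang--Yang~\cite{HaY}, respectively.  The proof of the
inequality and its equality case in~\cite{CY}, later extended to embeddable
manifolds by Takeuchi~\cite{T}, uses a CR Yamabe minimizer and the CR positive
mass theorem~\cite{CMY}, and does not give~\eqref{eq:main}.  The proof
in~\cite{CCY} starts from the transformation law of $Q'$ under an arbitrary
change of contact form.  It then identifies the distributions $P'(\log G_L)$
and $P((\log G_L)^2)$, where $P'$ is the $P$-prime operator.  Each contains
the kernel of the projection onto the CR pluriharmonic functions, and these
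kernels cancel in the sum.  The errors are controlled by assuming
$M\subset\mathbb{C}^2$ and using Moser's normal form and the Lee--Melrose
expansion for the complex Monge--Amp\`ere equation.

We use none of these tools.  Instead we check directly that, for
$\sigma=2\log G_L$, the integrands in~\eqref{eq:main} add up to the divergence
of a field with leading term $4|\sigma_1|^2\sigma_1$.  The constant $16\pi^2$
is the flux of this term at $p$.  To leading order the flux is scale
invariant, so only the leading term of $G_L$ matters, and Darboux coordinates
for the given contact form suffice.  The cutoff that computes the flux also
shows that the nonnegativity of $P$ applies to the singular function
$\log G_L$.

The divergence identity is a form of the CR Bochner formula
(cf.~\cite{Gr,Ch}), and replaces the transformation law
\cite[Proposition~6.1]{CY}.  From~\cite{CCY} we keep the use of $\hat\theta$,
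the observation that the leading term of its torsion cancels, and the
developing map argument for the equality case.

Section~\ref{sec:local} contains the identity and the estimates at the pole.
Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:integral}.

\section{A divergence identity and Darboux coordinates}\label{sec:local}

On $M\setminus\{p\}$ set
\[ \sigma:=2\log G_L,\qquad B_{11}:=\sigma_{11}-\sigma_1^2-iA_{11}. \]
The equation $LG_L=0$ says that $\hat\theta=e^\sigma\theta$ has $\hat R=0$,
or equivalently that
\begin{equation}\label{eq:sigma}
 \Delta_b\sigma=\tfrac12R-|\sigma_1|^2 .
\end{equation}
In the frame $Z_1$, the torsion of $\hat\theta$ is $iB_{11}$~\cite{Lee}.
Hence
\begin{equation}\label{eq:torsion}
 G_L^4|\hat A_{11}|_{\hat\theta}^2=|B_{11}|^2 .
\end{equation}

The commutation relations \cite[Lemma~2.3]{Lee}
\[ \sigma_{1\bar1}-\sigma_{\bar11}=i\sigma_0,\quad
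   \sigma_{01}-\sigma_{10}=A_{11}\sigma_{\bar1},\quad
   \sigma_{11\bar1}-\sigma_{1\bar11}=i\sigma_{10}+R\sigma_1 \]
give
\begin{align*}
 \sigma_{11\bar1}
 &=2\sigma_{1\bar11}-\sigma_{\bar111}-iA_{11}\sigma_{\bar1}+R\sigma_1\\
 &=2(\Delta_b\sigma)_1-3P_1\sigma+2iA_{11}\sigma_{\bar1}+R\sigma_1 .
\end{align*}
By~\eqref{eq:sigma},
$2(\Delta_b\sigma)_1=R_1-2\sigma_{11}\sigma_{\bar1}-2\sigma_1\sigma_{\bar11}$.
Since $R_1=iA_{11,\bar1}$, we obtain
\begin{equation}\label{eq:divB}
\begin{split}
 B_{11,\bar1}
 &=-3P_1\sigma-2(\sigma_{11}-iA_{11})\sigma_{\bar1}
   +(R-2\Delta_b\sigma)\sigma_1\\
 &=-3P_1\sigma-2B_{11}\sigma_{\bar1},
\end{split}
\end{equation}
which is a special case of \cite[Lemma~5.4]{H1}.

Now consider the $(1,0)$-form
\[ X_1:=(R\sigma_1-iA_{11}\sigma_{\bar1})+B_{11}\sigma_{\bar1}
        +|\sigma_1|^2\sigma_1 . \]
Using the pseudo-Einstein condition, \eqref{eq:sigma} and~\eqref{eq:divB}, we
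compute the divergences of its three terms:
\begin{align*}
 \Real(R\sigma_1-iA_{11}\sigma_{\bar1})_{\bar1}
 &=\tfrac14R^2-\tfrac12R|\sigma_1|^2-\Real(iA_{11}\sigma_{\bar1\bar1}),\\
 \Real(B_{11}\sigma_{\bar1})_{\bar1}
 &=\Real\bigl(B_{11}\sigma_{\bar1\bar1}-2B_{11}\sigma_{\bar1}^2
   -3\sigma_{\bar1}P_1\sigma\bigr),\\
 E:=\Real(|\sigma_1|^2\sigma_1)_{\bar1}
 &=|\sigma_1|^2\Delta_b\sigma+\Real(\sigma_{11}\sigma_{\bar1}^2)\\
 &=\tfrac12R|\sigma_1|^2+\Real\bigl((B_{11}+iA_{11})\sigma_{\bar1}^2\bigr).
\end{align*}
In the sum, the terms displaying $A_{11}$ or $B_{11}$ combine to the real part
of
\[ (B_{11}-iA_{11})(\sigma_{\bar1\bar1}-\sigma_{\bar1}^2)
   =(B_{11}-iA_{11})\overline{(B_{11}+iA_{11})}, \]
that is, to $|B_{11}|^2-|A_{11}|^2$.  This proves the identity
\begin{equation}\label{eq:identity}
 4\Real X_{1,\bar1}
 =R^2-4|A_{11}|^2+4|B_{11}|^2-12\Real(\sigma_{\bar1}P_1\sigma)
\end{equation}
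on $M\setminus\{p\}$.

\medskip

We turn to the pole.  By Darboux's theorem there are coordinates
$(z,t)$, $z=x+iy$, centered at $p$, in which $\theta$ is the contact form
$dt+iz\,d\bar z-i\bar z\,dz$ of the Heisenberg group $\mathbb{H}^1$.  The
volume element is then $4\,dx\,dy\,dt$.  The action of $SL(2,\mathbb{R})$ on
$(x,y)$ preserves $\theta$ and is transitive on the compatible complex
structures at $p$, so we may assume that
\[ Z_1=\alpha\mathring Z_1+\beta\mathring Z_{\bar1},\qquad
   \mathring Z_1:=\tfrac1{\sqrt2}(\partial_z+i\bar z\partial_t), \]
with $\alpha,\beta$ smooth, $\alpha(p)=1$ and $\beta(p)=0$.  Put
\[ \zeta:=|z|^2-it,\qquad \rho:=|\zeta|^{1/2},\qquad
   \mathring\sigma:=-2\log(2\pi\rho^2). \]
We write $f=O(\rho^k)$ if, for each $m\geq0$, all derivatives of $f$ of order
$m$ along $\mathring Z_1,\mathring Z_{\bar1}$ are bounded by $C_m\rho^{k-m}$
in a punctured neighborhood of $p$.  Such an $f$ is integrable if $k>-4$.  If
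$k>-3$, its first horizontal derivatives can be integrated by parts with no
contribution from $p$, since a cutoff at $\rho\sim\varepsilon$ produces an
error of size $\varepsilon^{k+3}$.

The only asymptotic information we need is
\begin{equation}\label{eq:green}
 \sigma=\mathring\sigma+O(\rho^{1/2}).
\end{equation}
Sharper expansions are known in CR normal coordinates~\cite{CMY,HY}, but
\eqref{eq:green} follows by the usual scaling argument from three classical
facts (see~\cite{F,FS,Ho} and \cite[Section~5]{JL}):
\begin{enumerate}
\item[(a)] On $\mathbb{H}^1$, the CR Laplacian $\mathring L$ sends
 $(2\pi\rho^2)^{-1}$ to $16\delta_0$.
\item[(b)] If a distribution $w$ on $M$ has $Lw\in L^q$, $1<q<2$, then
 $w\in L^s$ for $1/s=1/q-1/2$.
\item[(c)] If $\Omega'\Subset\Omega$, then for each $k$ there are $l$ and $C$
 such that
 \[ \|w\|_{C^k(\Omega')}
    \leq C\bigl(\|Lw\|_{C^l(\Omega)}+\|w\|_{L^2(\Omega)}\bigr), \]
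 uniformly over a smooth compact family of pseudohermitian structures.
\end{enumerate}
Indeed, extend $\Gamma:=(2\pi\rho^2)^{-1}$ from a neighborhood of $p$ to a
smooth function on $M\setminus\{p\}$, and let $w:=G_L-\Gamma$.  The difference
$L-\mathring L$ is a second order operator in
$\mathring Z_1,\mathring Z_{\bar1}$ whose top coefficients vanish at $p$.
Thus $(L-\mathring L)\Gamma$ is a sum of $O(\rho^{-3})$ functions and first
horizontal derivatives of $O(\rho^{-2})$ functions, and has no mass at $p$.
By~(a), the distribution $Lw$ is an $O(\rho^{-3})$ function.  It lies in
$L^{8/7}$, so $w\in L^{8/3}$ by~(b).  On $\Omega=\{\frac12<\rho<2\}$, the
function $w_\varepsilon(z,t):=w(\varepsilon z,\varepsilon^2t)$ therefore
satisfies
\[ \|w_\varepsilon\|_{L^{8/3}(\Omega)}\leq C\varepsilon^{-3/2},\qquad
   \|L_\varepsilon w_\varepsilon\|_{C^l(\Omega)}\leq C_l\,\varepsilon^{-1}. \]
Here $L_\varepsilon$ is the CR Laplacian of $\theta$ and the dilated CR
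structure, which depends smoothly on $\varepsilon\in[0,\varepsilon_0]$.
Now~(c) gives $w=O(\rho^{-3/2})$.  Since
$\sigma-\mathring\sigma=2\log(1+2\pi\rho^2w)$, this proves~\eqref{eq:green}.

Because $\mathring Z_1\zeta=\sqrt2\,\bar z$ and $\mathring Z_1\bar\zeta=0$, it
follows from~\eqref{eq:green} that
\[ \sigma_1=-\frac{\sqrt2\,\bar z}{\zeta}+O(\rho^{-1/2}),\qquad
   \sigma_{11}=\frac{2\bar z^2}{\zeta^2}+O(\rho^{-3/2}). \]
The leading terms cancel in $\sigma_{11}-\sigma_1^2$.  Together
with~\eqref{eq:divB}, this gives
\begin{equation}\label{eq:orders}
 \sigma_1=O(\rho^{-1}),\qquad B_{11}=O(\rho^{-3/2}),\qquad
 P_1\sigma=O(\rho^{-5/2}),
\end{equation}
and consequently
\begin{equation}\label{eq:leading}
 X_1\sigma_{\bar1}=\frac{4|z|^4}{\rho^8}+O(\rho^{-7/2}),\qquad
 E=O(\rho^{-7/2}).
\end{equation}
In particular, $E$ and all terms on the right of~\eqref{eq:identity} are
integrable on $M$.

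\section{The integral of the $Q'$-curvature as a flux}\label{sec:integral}

We first prove~\eqref{eq:main}.  Fix a smooth function $\chi$ on $\mathbb{R}$
that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.  The functions
$\chi(\sigma/N)$ vanish near $p$ and tend boundedly to $1$ on
$M\setminus\{p\}$ as $N\to\infty$.  For large $N$,
\begin{align*}
 4\int_M\chi(\sigma/N)\Real X_{1,\bar1}
 &=-\frac4N\int_M\chi'(\sigma/N)\Real(X_1\sigma_{\bar1})\\
 &=-\frac{16}N\int_{\mathbb{H}^1}\chi'(\mathring\sigma/N)\frac{|z|^4}{\rho^8}
   +o(1),
\end{align*}
since, by~\eqref{eq:green} and~\eqref{eq:leading}, the error is at most $C/N$
times the integral of $\rho^{-7/2}$ near $p$.  Write $\zeta=re^{i\varphi}$
with $|\varphi|\leq\pi/2$.  After integrating out $\arg z$, the volume element
is $4\pi r\,dr\,d\varphi$, so the main term equals
\[ -\frac{64\pi}{N}\int_{-\pi/2}^{\pi/2}\cos^2\varphi\,d\varphi
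   \int_0^\infty\chi'\Bigl(-\frac{2\log(2\pi r)}{N}\Bigr)\frac{dr}{r}
   =\frac{64\pi}{N}\cdot\frac\pi2\cdot\frac N2=16\pi^2 . \]
Since $\int_M\Delta_bR=0$, identity~\eqref{eq:identity} and dominated
convergence yield
\begin{equation}\label{eq:flux}
 \int_MQ'+4\int_M|B_{11}|^2-12\int_M\Real(\sigma_{\bar1}P_1\sigma)=16\pi^2 .
\end{equation}
By~\eqref{eq:green} and~\eqref{eq:orders}, $\sigma P_1\sigma=O(\rho^{-11/4})$.
Hence $\sigma P\sigma$ is integrable, and integration by parts gives
\[ \int_M(\log G_L)P(\log G_L)=\frac14\int_M\sigma P\sigma
   =-\int_M\Real(\sigma_{\bar1}P_1\sigma). \]
In view of~\eqref{eq:torsion}, equation~\eqref{eq:flux} is~\eqref{eq:main}.

\medskip

From now on, assume that $P$ is nonnegative.  Let $\phi$ be a primitive of
$\chi$.  The function $u:=N\phi(\sigma/N)$ is constant near $p$, and so is
smooth on $M$.  Differentiating $u_{\bar1}=\chi(\sigma/N)\sigma_{\bar1}$
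twice, we find
\[ \Real(u_{\bar1}P_1u)=\chi^2\Real(\sigma_{\bar1}P_1\sigma)
   +\frac{\chi\chi'}{N}E+\frac{\chi\chi''}{N^2}|\sigma_1|^4, \]
where $\chi$ and its derivatives are evaluated at $\sigma/N$.  The left side
has integral $-\frac14\int_M uPu\leq0$.  The integrals of the last two terms
tend to zero as $N\to\infty$, because $E$ is integrable and
$\int_{\{\sigma\leq2N\}}|\sigma_1|^4\leq CN$ by~\eqref{eq:green}
and~\eqref{eq:orders}.  Therefore
$\int_M\Real(\sigma_{\bar1}P_1\sigma)\leq0$, and~\eqref{eq:flux} gives
\begin{equation}\label{eq:inequality}
 \int_MQ'\leq16\pi^2-4\int_M|B_{11}|^2\leq16\pi^2 .
\end{equation}

\medskip

It remains to treat equality.  Suppose first that $M=S^3$.  By the covariance
of $L$, the form $\hat\theta$ is independent of $\theta$ up to a constant
factor, and the Cayley transform with pole $p$ identifies it with a constant
multiple of the Heisenberg form~\cite{JL}.  So $B_{11}=0$, whence
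$P_1\sigma=0$ by~\eqref{eq:divB} and $\int_MQ'=16\pi^2$ by~\eqref{eq:flux}.

Conversely, suppose that $\int_MQ'=16\pi^2$.  Then $B_{11}=0$
by~\eqref{eq:inequality}, so $\hat R=0$ and $\hat A_{11}=0$.  A unit frame and
the Reeb field for $\hat\theta$ are
\[ \hat Z_1=e^{-\sigma/2}Z_1,\qquad
   \hat T=e^{-\sigma}(T+i\sigma_1Z_{\bar1}-i\sigma_{\bar1}Z_1). \]
Thus $\hat Z_1\sigma=O(\rho)$ and
$\hat T\sigma=e^{-\sigma}\sigma_0=O(\rho^2)$.  The proper function $\sigma$ on
$M\setminus\{p\}$ therefore has bounded gradient in the Riemannian (Webster)
metric of $\hat\theta$, and this metric is complete.

The Tanaka--Webster connection of $\hat\theta$ is flat, so the universal cover
of $M\setminus\{p\}$ carries a parallel unit coframe $\hat\theta^1$.  The
structure equations read $d\hat\theta^1=0$ and
$d\hat\theta=i\hat\theta^1\wedge\hat\theta^{\bar1}$.  Hence there are
functions $\xi$ and $\tau$ on the cover such that
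\[ \hat\theta^1=\sqrt2\,d\xi,\qquad
   \hat\theta=d\tau+i\xi\,d\bar\xi-i\bar\xi\,d\xi . \]
The CR map $(\xi,\tau)$ to $\mathbb{H}^1$ is a local isometry with complete
domain, so it is a covering and hence a diffeomorphism.  Its inverse gives a
CR covering
\[ \Phi\colon\mathbb{H}^1=S^3\setminus\{\infty\}\longrightarrow
   M\setminus\{p\}. \]

We finish with two classical theorems.  A strictly pseudoconvex CR
three-manifold is locally equivalent to $S^3$ if and only if its Cartan tensor
vanishes~\cite{Ca}; and a CR diffeomorphism between connected open subsets of
$S^3$ extends to a CR automorphism of $S^3$~\cite{A}.  The Cartan tensor of
$M$ vanishes off $p$, and so everywhere.  We may thus identify a neighborhood
$U$ of $p$ with a ball in $S^3$.  Since $U\setminus\{p\}$ is simply connected,
its preimage under $\Phi$ is a disjoint union of sheets, each the image of a
CR section $\psi\colon U\setminus\{p\}\to\mathbb{H}^1$.  Every such $\psi$
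extends to an automorphism of $S^3$.  Moreover $\psi(p)=\infty$, for otherwise
continuity would give $\Phi(\psi(p))=p$.  So every sheet is a punctured
neighborhood of $\infty$, and there is only one.  Hence $\Phi$ is bijective,
and $\Phi^{-1}$ and $\psi|_U$ together define a CR diffeomorphism from $M$ to
$S^3$.  This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
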